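\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\def\R{\mathbb R}
\def\p{\partial}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\diam}{diam}
\newcommand{\jap}[1]{\langle #1\rangle}

\begin{document}
\title{A short proof that one measurement for the wave equation
determines the scattering relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} {\it
Let $g$ be a Riemannian metric on $\R^n$ that is unknown in a smooth bounded
open set $M$. Helin, Lassas and Oksanen showed that one wave, generated on
$\{0\}\times\p M$ and recorded on $\p M$, determines the scattering relation of
$(M,g)$. We give a short proof. Our source has singularities of different
Sobolev orders at a dense sequence of boundary points. The order of a
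singularity does not change as it travels, so it tells where the singularity
started. A measurement up to time $T$ gives the scattering data of all geodesics
shorter than $T$, with no convexity or non-trapping assumption. An example shows
that this range is sharp. In particular, the condition $T>\diam(M)$ in the
original statement suffices for simple manifolds but not in general.
}

\section{Introduction}

Let $n\ge2$ and let $M\subset\R^n$ be a bounded open set with smooth boundary.
We study the recovery of a metric $g$ in $M$ from one solution of
\begin{equation}\label{wave}
(\p_t^2-\Delta_g)u=h\quad\text{in }\R\times\R^n,\qquad u|_{t<0}=0.
\end{equation}
Here $\Delta_g$ is the Laplace--Beltrami operator. All metrics are smooth and
satisfy, for some $c_1,c_2>0$,
\begin{equation}\label{bounds}
c_1|\xi|^2\le\sum_{j,k=1}^n g_{jk}(x)\xi^j\xi^k\le c_2|\xi|^2,
\qquad x,\xi\in\R^n.
\end{equation}
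For $T_0<0<T\le\infty$ the measurement is the trace
$L_gh=u|_{(T_0,T)\times\p M}$, see Section \ref{sec:measurement}.

We write $\gamma_q$ for the geodesic whose initial data is the unit vector
$q=(x,\xi)$, and $\phi_t(q)=(\gamma_q(t),\dot\gamma_q(t))$ for the geodesic flow.
Let $\p_-SM$ be the set of unit vectors at $\p M$ that point strictly into $M$.
The travel time and the {\it scattering relation} are
\[
\tau(q)=\inf\{t>0;\ \gamma_q(t)\in\p M\},\qquad
\Sigma(q)=(\phi_{\tau(q)}(q),\tau(q)),\qquad q\in\p_-SM,
\]
where $\inf\emptyset=\infty$ and $\Sigma$ is defined on $\{\tau<\infty\}$.
Primes mark the objects associated with a second metric $g'$.

\begin{theorem}\label{main}
There is a distribution $h_0$, supported on $\{0\}\times\p M$ and depending only
on $M$, with the following property. Let $g$ and $g'$ satisfy (\ref{bounds}) and
agree on $\R^n\setminus M$. Let $T_0<0<T\le\infty$ and suppose that
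\begin{equation}\label{data}
L_gh_0=L_{g'}h_0\quad\text{on }(T_0,T)\times\p M.
\end{equation}
Then $\tau(q)=\tau'(q)$ and $\Sigma(q)=\Sigma'(q)$ whenever
$\min(\tau(q),\tau'(q))<T$. In particular:
\begin{itemize}
\item[(i)] If $T$ exceeds every finite value of $\tau$ and $\tau'$, for instance
if $T=\infty$, then $\Sigma=\Sigma'$.
\item[(ii)] If $(\overline M,g)$ and $(\overline M,g')$ are simple and
\begin{equation}\label{diam}
T>\max(\diam(M,g),\diam(M,g')),
\end{equation}
then $\Sigma=\Sigma'$, and the distance functions $d_{M,g}$ and $d_{M,g'}$ of the
two manifolds agree on $\p M\times\p M$.
\end{itemize}
\end{theorem}

Simple means simply connected, with strictly convex boundary and no conjugate
points. In case (ii) the boundary distances determine the metric up to a
boundary fixing diffeomorphism if $n=2$ \cite{PU}, and they give $g=g'$ if both
metrics are conformally Euclidean \cite{MR}.

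Theorem \ref{main} is the main theorem of Helin, Lassas and Oksanen
\cite[Thm.~1]{HLO}, with one necessary correction. (We refer throughout to their
preprint of November 2010.) There $\Sigma=\Sigma'$ is asserted under
(\ref{diam}) for non-simple metrics as well. That assertion is false for every
choice of the source, as we show in Section \ref{sec:time}. The argument of
\cite{HLO} reaches only the geodesics shorter than $T$, because its Lemma 6
requires $t_0<T$. Theorem \ref{main} covers all of these geodesics, including
those that reach $\p M$ tangentially.

The proof in \cite{HLO} uses the pseudorandom noise
$\sum_j\lambda^{-\lambda^j}\delta(t)\delta_{x_j}(x)$, where $\lambda>1$ and the
points $x_j$ are dense in $\p M$. Thus $x_j$ is marked by an amplitude.
Propagation multiplies this amplitude by an unknown factor, which is controlled
with Gaussian beams and removed by a limit over nearby sources. We use a
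different source, and mark $x_j$ by a Sobolev order $s_j\in(-1,-\frac12)$.
Propagation preserves the order, so there is no factor to remove. Moreover, the
time integral of the wave has finite energy, so the ordinary $H^1$ trace theorem
replaces the $L^p$ theory and the transposition arguments of
\cite[Sects.~3--4]{HLO}.

The second simplification is geometric. We vary the end point of a geodesic along
$\p M$ and keep its length fixed, letting the initial point move freely outside
$\overline M$. The travel time is then never differentiated or passed to a limit.
This removes the arguments on semicontinuity, generic transversality and
conjugate points in \cite[Sects.~6--7]{HLO}.

Three ingredients are kept from \cite{HLO}: a dense set of marked boundary points,
the passage from the boundary data to the exterior wave, and the use of the first
variation of length for the exit direction. Reading the scattering relation from
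propagating singularities is classical when all Cauchy data are available, see
\cite{U}. So is prescribing singularities by a sum over a dense set, cf.\
\cite[Thm.~8.1.4]{H}. Besides the basic pseudodifferential calculus, we quote two
textbook microlocal facts about the direct problem. They are stated in Section
\ref{sec:points}.

Later work on single measurements includes \cite{HLO2}, where a white noise source
acts for infinite time and the manifold is non-trapping with strictly convex
boundary. Feizmohammadi and Kian \cite{FK} recover a time-dependent potential in
Euclidean space from one finite energy superposition of wave packets. In
\cite{ISTU}, propagation of singularities gives travel times from unlabeled point
sources whose waves are observed separately.

\section{A source with singularities of different orders}

Let $\WF(f)$ be the wave front set of a distribution $f$. The Sobolev wave front
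set is defined as follows \cite[Sect.~18.1]{H}: $(x,\xi)\notin\WF^s(f)$ if and
only if
\begin{equation}\label{wfs}
f=f_0+f_1\quad\text{with}\quad(x,\xi)\notin\WF(f_0),\quad f_1\in H^s_{\rm loc}.
\end{equation}
This set is coordinate invariant and increases with $s$. Its part over a point $x$
does not change if we add to $f$ a distribution that is in $H^s$ near $x$.

We write $\xi=(\tilde\xi,\xi_n)\in\R^{n-1}\times\R$ and
$\jap\xi=(1+|\xi|^2)^{1/2}$.

\begin{lemma}\label{model}
Let $-1<s<-\frac12$ and define $E_s\in\mathcal S'(\R^n)$ by
$\widehat E_s(\xi)=\jap{\tilde\xi}^{-s-n/2}$. Then $E_s$ is supported on
$\{x^n=0\}$, and
\begin{itemize}
\item[(a)] $E_s\in H^r(\R^n)$ for all $r<s$;
\item[(b)] $(1-\chi)E_s\in H^r(\R^n)$ for all $r<-\frac12$, if
$\chi\in C_c^\infty(\R^n)$ equals $1$ near $0$;
\item[(c)] $(0,\xi)\in\WF^s(E_s)$ for all $\xi\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
As $\widehat E_s$ does not depend on $\xi_n$, we have $x^nE_s=0$. This gives the
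claim on the support. For $r<-\frac12$,
\[
\int_\R\jap\xi^{2r}d\xi_n=C_r\jap{\tilde\xi}^{2r+1},\qquad C_r<\infty.
\]
Hence a bound $|\widehat f(\xi)|\le C\jap{\tilde\xi}^{-\sigma-n/2}$ implies
$f\in H^r$ for all $r<\min(\sigma,-\frac12)$. The bound holds for $E_s$ with
$\sigma=s$, which is (a). It holds for each $x^kE_s$ with $\sigma=s+1>0$. This
gives (b), since
\[
(1-\chi)E_s=\sum_{k=1}^n\frac{(1-\chi)x^k}{|x|^2}\,x^kE_s
\]
and the coefficients are bounded together with all their derivatives.

Suppose that (c) fails at $(0,\xi_0)$, and write $E_s=f_0+f_1$ as in (\ref{wfs}).
Choose $\chi$ as in (b) so that $\widehat{\chi f_0}$ decays rapidly in an open
cone $\mathcal C\ni\xi_0$. By (b),
$E_s-\chi f_0=\chi f_1+(1-\chi)E_s$ is in $H^s(\R^n)$. Thus
$\jap\xi^{2s}|\widehat E_s|^2$ is integrable over $\mathcal C$. But $s+n/2>0$, so
this function is at least $\jap\xi^{-n}$, a contradiction.
\end{proof}

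\begin{definition}
Let $x_1,x_2,\dots$ be distinct points that are dense in $\p M$, and let
\[
s_j=-\tfrac12-2^{-j-1},\qquad j=0,1,2,\dots
\]
For $j\ge1$ take coordinates centered at $x_j$ in which $\p M=\{x^n=0\}$, and a
smooth cut-off $\chi_j$, compactly supported in the chart and equal to $1$ near
$x_j$. In these coordinates set $\mu_j=b_j\chi_jE_{s_j}$, where $b_j>0$ is fixed
by $\|\mu_j\|_{H^{s_{j-1}}(\R^n)}=2^{-j}$. We define
\[
\mu=\sum_{j=1}^\infty\mu_j,\qquad h_0(t,x)=\delta(t)\mu(x).
\]
\end{definition}

The normalization is possible by Lemma \ref{model}(a). Since $s_0=-1$, the series
converges in $H^{-1}(\R^n)$. Its sum is supported on $\p M$.

\begin{lemma}\label{labels}
For every $j\ge1$,
\[
\WF^{s_j}(\mu)=\{(x,\xi);\ x\in\{x_1,\dots,x_j\},\ \xi\ne0\}.
\]
\end{lemma}

\begin{proof}
The tail $\sum_{k>j}\mu_k$ converges in $H^{s_j}$. Each $\mu_k$ with $k\le j$ is
in $H^{s_j}_{\rm loc}$ away from $x_k$ by Lemma \ref{model}(b). Hence $\mu$ is in
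$H^{s_j}_{\rm loc}$ away from $x_1,\dots,x_j$. Over $x_k$, $k\le j$, the set
$\WF^{s_j}(\mu)$ coincides with $\WF^{s_j}(\mu_k)\supset\WF^{s_k}(\mu_k)$, and the
last set contains all directions by Lemma \ref{model}(c).
\end{proof}

\section{Measurement map}\label{sec:measurement}

It is enough to prove the first assertion of Theorem \ref{main} for finite $T$,
and we may then work on a torus. Indeed, by (\ref{bounds}) and finite speed of
propagation, both waves stay in a fixed ball $B\supset\overline M$ up to time
$T+1$. Using the same cut-off for both metrics, we keep them unchanged near
$\overline B$ and make them Euclidean near the boundary of a large cube.
Identifying opposite faces gives a torus $X$. This changes neither the
measurements nor the scattering relations. From here to the end of Section
\ref{sec:scattering}, waves and geodesics are on $X$. We set
\[
\Omega=X\setminus\overline M,\qquad P=\sqrt{-\Delta_g},\qquad
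P'=\sqrt{-\Delta_{g'}}.
\]
The metrics agree on $\overline\Omega$, so they have the same unit sphere bundle
$S\Omega$.

Using the spectral theorem, define
\[
v(t)=\frac{1-\cos(tP)}{P^2}\mu,\qquad u(t)=\frac{\sin(tP)}{P}\mu,\qquad t\ge0,
\]
and let $v=u=0$ for $t<0$. Since $\mu\in H^{-1}(X)$, we have
\[
v\in C(\R;H^1(X))\cap C^1(\R;L^2(X)),\qquad
(\p_t^2-\Delta_g)v=1_{\{t>0\}}\mu.
\]
Thus $u=\p_tv$ is the wave generated by $h_0$, and its trace is the distribution
\begin{equation}\label{trace}
L_gh_0=\p_t\big(v|_{(T_0,T)\times\p M}\big).
\end{equation}
If $\delta(t)$ and $\mu$ are mollified, the corresponding functions $v$ converge
in $H^1(X)$, locally uniformly in $t$. Hence (\ref{trace}) agrees with the
definition in \cite{HLO}, where $L_g$ is extended by continuity from smooth
sources.

\begin{lemma}\label{exterior}
If (\ref{data}) holds, then $u=u'$ in $(0,T)\times\Omega$.
\end{lemma}

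\begin{proof}
The function $w=v-v'$ solves $(\p_t^2-\Delta_g)w=0$ in $\R\times\Omega$ and
vanishes for $t<0$. By (\ref{data}) and (\ref{trace}), its trace on $\p M$ is
independent of $t\in(T_0,T)$. So $w(t)|_\Omega\in H_0^1(\Omega)$ for $t<T$.

Let $e\in H_0^1(\Omega)$ be a Dirichlet eigenfunction of $-\Delta_g$ with
eigenvalue $\lambda$, and let $c(t)=\int_\Omega w(t)e\,dV_g$. In the sense of
distributions on $(-\infty,T)$,
\[
\ddot c=-\int_\Omega(\nabla w,\nabla e)_g\,dV_g=-\lambda c.
\]
The first equality uses $e\in H^1_0(\Omega)$ and the second uses
$w(t)\in H_0^1(\Omega)$. As $c=0$ for $t<0$, also $c=0$ for $t<T$. The
eigenfunctions are complete in $L^2(\Omega)$, so $w$ and $\p_tw=u-u'$ vanish in
$(0,T)\times\Omega$.
\end{proof}

\section{Determination of the source points}\label{sec:points}

We identify cotangent directions with unit tangent vectors by means of the metric.
The following facts hold on every closed Riemannian manifold $(X,g)$.
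\begin{itemize}
\item[(A)] $P=\sqrt{-\Delta_g}$ is a classical pseudodifferential operator of
order one with principal symbol $|\xi|_g$. See \cite{S} or \cite[Ch.~XII]{T}.
\item[(B)] For $f\in\mathcal D'(X)$ and $t\in\R$, we have $q\in\WF(e^{itP}f)$ if
and only if $\phi_t(q)\in\WF(f)$. See \cite[Sect.~23.1]{H}, \cite[Ch.~VIII]{T} or
\cite[Sect.~1]{DG}.
\end{itemize}
By the spectral theorem, $e^{\pm itP}$ preserve $H^s(X)$. Applying these operators
to the decomposition (\ref{wfs}), we get from (B)
\begin{equation}\label{propagation}
q\in\WF^s(e^{itP}f)\iff\phi_t(q)\in\WF^s(f).
\end{equation}

\begin{lemma}\label{points}
Assume (\ref{data}). Let $q\in S\Omega$, $0<t<T$ and $j\ge1$. Then
$\gamma_q(t)=x_j$ if and only if $\gamma'_q(t)=x_j$.
\end{lemma}

\begin{proof}
The operator $A=P-P'$ satisfies $PA+AP'=\Delta_{g'}-\Delta_g$, and the right side
vanishes in $\Omega$. If $A$ has order $m$ over $\Omega$, with principal symbol
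$a_m$, then (A) gives $2|\xi|_ga_m=0$ there, so $A$ has order $m-1$ over $\Omega$.
By induction its symbol has order $-\infty$ over $\Omega$. Hence $Af$ is smooth in
$\Omega$ for every $f\in\mathcal D'(X)$.

Since $e^{itP}\mu=\p_tu(t)+iPu(t)$, and likewise for $g'$,
\[
e^{itP}\mu-e^{itP'}\mu=\p_t(u-u')(t)+iP(u-u')(t)+iAu'(t).
\]
The right side is smooth in $\Omega$ by Lemma \ref{exterior}, the pseudolocality
of $P$ and the previous paragraph. Thus $e^{itP}\mu$ and $e^{itP'}\mu$ have the
same Sobolev wave front sets over $\Omega$. By (\ref{propagation}) with $s=s_k$
and Lemma \ref{labels},
\[
\gamma_q(t)\in\{x_1,\dots,x_k\}\iff\gamma'_q(t)\in\{x_1,\dots,x_k\},
\qquad k\ge1.
\]
Use this with $k=j$ and, if $j>1$, with $k=j-1$.
\end{proof}

\section{Determination of the scattering relation}\label{sec:scattering}

In the next lemma the intersection with $\p M$ need not be transversal, and it
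need not be the first one.

\begin{lemma}\label{hits}
Assume (\ref{data}). Let $q\in S\Omega$ and $0<t<T$, and suppose that
$z=\gamma_q(t)$ lies on $\p M$. Then $\gamma'_q(t)=z$, and $\dot\gamma_q(t)$ and
$\dot\gamma'_q(t)$ have the same orthogonal projection to $T_z\p M$.
\end{lemma}

\begin{proof}
Extend $\dot\gamma_q(t)$ to a smooth field of unit vectors $\zeta(x)\in T_xX$,
defined for $x$ in a neighborhood $V\subset\p M$ of $z$. Let
$Q(x)=\phi_{-t}(x,\zeta(x))$. Then $Q(z)=q$, and after shrinking $V$ we have
$Q(V)\subset S\Omega$. We claim that
\begin{equation}\label{ends}
\gamma_{Q(x)}(t)=x=\gamma'_{Q(x)}(t),\qquad x\in V.
\end{equation}
The first equality holds by construction. The second holds at the points
$x_j\in V$ by Lemma \ref{points}, and hence on $V$ by density and continuity.
Taking $x=z$ gives $\gamma_q'(t)=z$.

Let $\sigma$ be a smooth curve in $V$ with $\sigma(0)=z$, and let
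$\Gamma(s,r)=\gamma_{Q(\sigma(s))}(r)$. The curves $r\mapsto\Gamma(s,r)$ are unit
speed geodesics, so
\[
\p_r(\p_s\Gamma,\p_r\Gamma)_g=(D_s\p_r\Gamma,\p_r\Gamma)_g
=\tfrac12\p_s|\p_r\Gamma|_g^2=0.
\]
Write $Q(\sigma(s))=(y(s),\eta(s))$. Comparing $r=t$ with $r=0$ and using
(\ref{ends}), we get
\[
(\dot\sigma(0),\dot\gamma_q(t))_g=(\dot y(0),\eta(0))_g.
\]
By (\ref{ends}) the same computation applies to $g'$, with the same $\sigma$, $y$
and $\eta$. As $g=g'$ on $\overline\Omega$, it follows that
$\dot\gamma_q(t)-\dot\gamma_q'(t)$ is orthogonal to $\dot\sigma(0)$, which is an
arbitrary vector of $T_z\p M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $q\in\p_-SM$ and $\ell=\min(\tau(q),\tau'(q))<T$. By symmetry we may assume
that $\ell=\tau(q)$. Since $q$ points strictly inwards, there is
$\epsilon\in(0,T-\ell)$ with $\gamma_q([-\epsilon,0))\subset\Omega$. This segment
is a geodesic of both metrics, so
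\[
\phi_{-\epsilon}(q)=\phi'_{-\epsilon}(q)\in S\Omega.
\]
Apply Lemma \ref{hits} to this vector with $t=\ell+\epsilon$. It gives
$\gamma'_q(\ell)=\gamma_q(\ell)\in\p M$. Hence $\tau'(q)\le\ell$, and so
$\tau'(q)=\ell$. It also shows that the unit vectors $\dot\gamma_q(\ell)$ and
$\dot\gamma_q'(\ell)$ have the same tangential part. Both geodesics arrive from
inside $M$, so the exterior normal components of both vectors are nonnegative.
The vectors are therefore equal, and $\Sigma(q)=\Sigma'(q)$. This proves the first
assertion, and (i) follows from it.

In a simple manifold any two points are joined by exactly one geodesic, and it is
minimizing, see \cite[Sect.~3.8]{PSU}. Under the assumptions of (ii) we thus have
$\tau,\tau'<T$, and $\Sigma=\Sigma'$. Let $x,y\in\p M$ be distinct. By strict
convexity, the $g$-geodesic from $x$ to $y$ has initial data $q\in\p_-SM$ and
length $\tau(q)$. Then $\gamma_q'$ also joins $x$ to $y$, and
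$d_{M,g}(x,y)=\tau(q)=\tau'(q)=d_{M,g'}(x,y)$.
\end{proof}

\section{Sharpness of the measurement time}\label{sec:time}

This section is not used in the proof of Theorem \ref{main}. It shows that
(\ref{diam}) does not suffice for general metrics. Since $\rho$ below can be
arbitrarily small, it also shows that the bound $\min(\tau,\tau')<T$ cannot be
relaxed to $\min(\tau,\tau')<T+\epsilon$ for any $\epsilon>0$.

\begin{proposition}
Let $M$ be the unit ball of $\R^n$, $0<\rho\le\frac12$ and $T=12-2\rho$. There are
metrics $g$ and $g'$, Euclidean outside $M$, such that
\begin{itemize}
\item[(a)] condition (\ref{diam}) holds;
\item[(b)] $\tau(q)=12$ and $\tau'(q)=14$ for every interior unit normal $q$;
\item[(c)] for every distribution $h$ supported on $\{0\}\times\p M$, the
solutions $u$ and $u'$ of (\ref{wave}) agree in a neighborhood of
$(-\infty,T)\times\p M$.
\end{itemize}
\end{proposition}

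\begin{proof}
Take nonnegative functions $\alpha\in C_c^\infty(\frac12,1)$ and
$\beta\in C_c^\infty(0,\rho)$ with $\int\alpha=5$ and $\int\beta=1$. In polar
coordinates let
\[
g=(1+\alpha(r))^2dr^2+r^2d\omega^2,\qquad
g'=(1+\alpha(r)+\beta(r))^2dr^2+r^2d\omega^2.
\]
Both metrics are Euclidean near the origin and outside $M$. The lines through the
origin are geodesics, and a radius of $M$ has length $6$ for $g$ and $7$ for $g'$.
This gives (b). Any two points of $\overline M$ are joined by a part of one radius
followed by an arc of length at most $\pi$ on a sphere $\{r=\text{const}\}$. So
both diameters are at most $7+\pi<11\le T$, which is (a).

The metrics agree outside $K=\{|x|\le\rho\}$, and for both of them the distance
from $K$ to $\p M$ is $6-\rho=T/2$. By finite speed of propagation, the support of
$u$ does not meet $(-\infty,T/2)\times K$. Hence the right side of
\[
(\p_t^2-\Delta_{g'})(u-u')=(\Delta_g-\Delta_{g'})u
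\]
is supported in $[T/2,\infty)\times K$. By finite speed of propagation for $g'$,
the support of $u-u'$ does not meet $(-\infty,T)\times\p M$. This is (c).
\end{proof}

\begin{thebibliography}{99}

\bibitem{DG} J. J. Duistermaat and V. Guillemin, The spectrum of positive elliptic
operators and periodic bicharacteristics, {\it Invent. Math.} 29 (1975), 39--79.

\bibitem{FK} A. Feizmohammadi and Y. Kian, Global recovery of a time-dependent
coefficient for the wave equation from a single measurement, arXiv:2002.11598.

\bibitem{HLO} T. Helin, M. Lassas and L. Oksanen, An inverse problem for the wave
equation with one measurement and the pseudorandom noise, arXiv:1011.2527 (2010).
Journal version: An inverse problem for the wave equation with one measurement and
the pseudorandom source, {\it Anal. PDE} 5 (2012), 887--912.

\bibitem{HLO2} T. Helin, M. Lassas and L. Oksanen, Inverse problem for the wave
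equation with a white noise source, arXiv:1308.4879.

\bibitem{H} L. H\"ormander, {\it The Analysis of Linear Partial Differential
Operators I, III}, Springer, 1983, 1985.

\bibitem{ISTU} J. Ilmavirta, T. Saksala, A. Tarikere and G. Uhlmann, Determination
of wave speed from point sources, arXiv:2609.06225.

\bibitem{MR} R. G. Muhometov and V. G. Romanov, On the problem of finding an
isotropic Riemannian metric in an $n$-dimensional space,
{\it Dokl. Akad. Nauk SSSR} 243 (1978), 41--44.

\bibitem{PSU} G. P. Paternain, M. Salo and G. Uhlmann, {\it Geometric Inverse
Problems, with Emphasis on Two Dimensions}, Cambridge University Press, 2023.

\bibitem{PU} L. Pestov and G. Uhlmann, Two dimensional compact simple Riemannian
manifolds are boundary distance rigid, {\it Ann. of Math.} 161 (2005), 1093--1110.

\bibitem{S} R. T. Seeley, Complex powers of an elliptic operator,
{\it Proc. Sympos. Pure Math.} 10, Amer. Math. Soc., 1967, 288--307.

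\bibitem{T} M. E. Taylor, {\it Pseudodifferential Operators}, Princeton University
Press, 1981.

\bibitem{U} G. Uhlmann, The Cauchy data and the scattering relation, in
{\it Geometric Methods in Inverse Problems and PDE Control}, IMA Vol. Math. Appl.
137, Springer, 2004, 263--287.

\end{thebibliography}
\end{document}
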